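\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Sing}{\operatorname{Sing}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Singular sets for nonlocal double phase problems]{Sharp partial regularity and the size of singular sets for nonlocal double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the singular set of a bounded minimizer of a nonlocal double phase functional can be. The prototype is
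$$
\iint\left(\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}}\right)dxdy
$$
with $0\le a\in C^{0,\alpha}$, $p\le q$ and $sp<n$. The known H\"older and Harnack-type estimates require $tq\le sp+\alpha$. In the whole complementary range we find the optimal Hausdorff dimension of the singular set and of the set of discontinuity points. In particular, all bounded minimizers are H\"older continuous on an open set of full measure if and only if
$$
tq\le\alpha+sp\min\Big\{\frac qp,\ 1+\frac q{n-1},\ 2+\frac{tq}n\Big\}.
$$
We also construct bounded minimizers that are discontinuous at every point, which cannot happen for local double phase integrals.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

This paper concerns the minimizers of the nonlocal double phase functional
\begin{equation}
\label{main}
\mathcal F(u;\Omega):=\iint_{\mathcal C_\Omega}\big[|u(x)-u(y)|^pK_{sp}(x,y)+a(x,y)|u(x)-u(y)|^qK_{tq}(x,y)\big]dxdy
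\end{equation}
in the range of exponents where they may be discontinuous. Here $\Omega\subset\R^n$ is bounded and open, $n\ge2$, $\mathcal C_\Omega=\R^{2n}\setminus(\R^n\setminus\Omega)^2$, and
\begin{equation}
\label{sp}
0<s,t<1,\qquad 1<p\le q<\infty,\qquad sp<n.
\end{equation}
The kernels are measurable and symmetric, and for some $\Lambda\ge1$
\begin{equation}
\label{k}
\Lambda^{-1}\le|x-y|^{n+sp}K_{sp}(x,y)\le\Lambda,\qquad \Lambda^{-1}\le|x-y|^{n+tq}K_{tq}(x,y)\le\Lambda.
\end{equation}
For some $\alpha\in(0,1]$, the modulating coefficient satisfies on $\R^n\times\R^n$
\begin{equation}
\label{a}
0\le a(x,y)=a(y,x),\qquad|a(x,y)-a(x',y')|\le[a]_\alpha(|x-x'|+|y-y'|)^\alpha.
\end{equation}
The case $\Lambda=1$ is called the \emph{prototype}.

For $a\equiv0$, the De Giorgi--Nash--Moser theory is due to Di Castro, Kuusi and Palatucci \cite{DKP16}; see also Cozzi \cite{Coz}. Nonlocal double phase equations were introduced by De Filippis and Palatucci \cite{DP19}. Byun, Ok and Song \cite{BOS22} proved that locally bounded solutions are H\"older continuous under the gap condition
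\begin{equation}
\label{gap}
tq\le sp+\alpha.
\end{equation}
In the range $\alpha<tq\le sp+\alpha$, Fang and Zhang \cite{FZ} obtained weak Harnack inequalities. Fang, Weidner and Zhang \cite{FWZ} then showed that the classical Harnack inequality fails, and found the tail term that corrects it. When \eqref{gap} is violated, Balci \cite{Bal} showed that the Lavrentiev phenomenon can occur. De Filippis, Jesus and Mingione \cite{DJM} recently proved that it does not occur under \eqref{gap}. For linear forms of variable order, discontinuous harmonic functions go back to Barlow, Bass, Chen and Kassmann \cite{BBCK}.

The local counterpart of \eqref{main} is
\begin{equation}
\label{F}
\int_\Omega|Du|^p+a(x)|Du|^q\,dx.
\end{equation}
Its bounded minimizers are regular if $q\le p+\alpha$ \cite{BCM15,CM15}. For larger gaps, following \cite{Zhi,ELM}, Fonseca, Mal\'y and Mingione \cite{FMM} produced singular sets of dimension close to $n-p$. Balci, Diening and Surnachev \cite{BDS} reached $n-p$, the largest dimension that the set of non-Lebesgue points of a $W^{1,p}$ function can have.

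Our goal is to find out how much regularity is left for \eqref{main} when
\begin{equation}
\label{g}
g:=tq-sp-\alpha>0.
\end{equation}
Partial regularity is available for uniformly elliptic nonlocal systems \cite{DMN}. For \eqref{main} under \eqref{sp}--\eqref{a} and \eqref{g}, however, we know of no earlier result that gives even one point of continuity. We obtain upper bounds for the singular set, together with matching examples, for all values of the parameters. Conditions \eqref{sp}--\eqref{a} and \eqref{g} are assumed from now on.

To state the results, let $\Disc(u)$ be the set of $z\in\Omega$ for which the essential oscillation of $u$ on $B_r(z)$ does not tend to zero with $r$. Let $\Sing(u)$ be the set of $z\in\Omega$ that have no neighbourhood in which $u$ is H\"older continuous. Thus $\Sing(u)$ is closed in $\Omega$ and contains $\Disc(u)$. Noting that $g<q$, we put
\begin{equation}
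\label{theta}
\theta:=\max\Big\{\frac{n-sp}{n+sp+\alpha},\ \frac{n-1-sp}{q-g}\Big\},\qquad \gamma:=\frac g{q-p}\in(0,\infty],
\end{equation}
and
\begin{equation}
\label{d}
d_1:=n-sp+g\theta,\qquad d_2:=\max\{d_1,\ n-sp+p\gamma\}.
\end{equation}
A locally bounded minimizer is always understood to have finite tails (Definition \ref{def}). This is automatic for minimizers in $L^\infty(\R^n)$.

The first result allows measurable kernels.

\begin{theorem}
\label{Thm1}
Let $u$ be a locally bounded minimizer of \eqref{main}. If $d_1\le n$, then $\mathcal H^{d_1}(\Disc(u))=0$.
\end{theorem}

The second gives regularity on an open set.

\begin{theorem}[Partial regularity]
\label{Thm2}
Suppose that $|x-y|^{n+sp}K_{sp}(x,y)$ extends continuously to $\Omega\times\Omega$, and let $u$ be a locally bounded minimizer of \eqref{main}. If $d_2\le n$, then $\mathcal H^{d_2}(\Sing(u))=0$.
\end{theorem}

Neither dimension can be lowered, for any choice of $n,s,t,p,q,\alpha$.

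\begin{theorem}[Sharpness]
\label{Thm3}
Let $0<d\le n$. In each of the following cases there are a ball $\Omega$, a bounded coefficient $a$ satisfying \eqref{a}, and a minimizer $u:\R^n\to[0,1]$ of the prototype with smooth exterior datum, for which the stated conclusion holds.
\begin{itemize}
\item[(i)] If $d<d_1$, then $\mathcal H^d(\Disc(u))>0$.
\item[(ii)] If $d<d_2$, then $\mathcal H^d\big(\Omega\cap\overline{\Disc(u)}\big)>0$, and hence $\mathcal H^d(\Sing(u))>0$.
\end{itemize}
\end{theorem}

So the suprema of the dimensions of $\Disc(u)$ and $\Sing(u)$ are $\min\{d_1,n\}$ and $\min\{d_2,n\}$. Both exceed $n-sp$, the bound for the non-Lebesgue points. The case of dimension $n$ gives two exact thresholds, endpoints included.

\begin{corollary}
\label{Cor}
Consider all bounded minimizers of the prototype, for all $\Omega$ and all $a$ satisfying \eqref{a}. They are all continuous at almost every point if and only if
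\begin{equation}
\label{c1}
tq\le\alpha+sp\min\Big\{1+\frac q{n-1},\ 2+\frac{tq}n\Big\}.
\end{equation}
They are all locally H\"older continuous on an open set of full measure if and only if \eqref{c1} holds and $(t-s)q\le\alpha$.
\end{corollary}

A minimizer of \eqref{F} is always regular on an open dense set, namely the complement of $\partial\{a>0\}$. In the nonlocal case even this is lost.

\begin{theorem}[Nowhere continuous minimizers]
\label{Thm4}
Let $tq>\alpha+sp(2+tq/n)$ and $\Omega=(0,1)^n$. There are a bounded coefficient $a$ satisfying \eqref{a} and a minimizer $u:\R^n\to[0,1]$ of the prototype, with smooth exterior datum, whose essential oscillation on every ball in $\Omega$ is at least $1/2$.
\end{theorem}

\begin{remark}
Three mechanisms produce the exponents in \eqref{theta}. The $q$-phase can carry a value of $u$ to small scales by long jumps between tiny balls, or along thin tubes. These give the two entries of $\theta$. It can also sustain oscillations of size about $r^\gamma$ at every scale $r$. The first mechanism has no local analogue, and it is the one behind Theorem \ref{Thm4}. We do not claim that the range in that theorem is optimal. If $sp>n$, minimizers are H\"older continuous by Morrey's embedding. The case $sp=n$ is not treated here.
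\end{remark}

Let us describe the difficulty. Under \eqref{gap} one may replace $a$ by its infimum on a ball, as in \cite[Lemma 3.2]{FZ}. Under \eqref{g} the H\"older seminorm of $a$ grows like $r^{-g}$ under rescaling, so this is impossible. We use instead that the error in the Caccioppoli inequality involves only pairs of points that both lie in the superlevel set. If that set is thin and $a$ is large at such a pair, then $a$ is also large at many nearby pairs with one point outside the set, and these pairs are controlled by the energy. Lemma \ref{cut} turns this into a pointwise inequality. The cut-off function there depends on the solution, an idea taken from Bella and Sch\"affner \cite{BS}. A similar argument controls the weighted tail in Lemma \ref{point}.

The examples rely on comparison with a function that has no energy in the stiff part of the $q$-phase, as in \cite{Zhi,FMM,BDS,Bal}. We build the coefficient from couplings between pairs of small balls; a single coupling of this kind appears in \cite{FWZ}. Thin conducting fibres are familiar from high-contrast homogenization, and the network used for Theorem \ref{Thm3}(ii) is the classical diamond hierarchical lattice.

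Theorems \ref{Thm1} and \ref{Thm2} use only the Euler--Lagrange equation, so they may equally be read as statements about weak solutions.

The plan of the paper is the following. Section \ref{sec2} contains notation and known lemmas, and Section \ref{sec3} the energy estimates. Section \ref{sec4} establishes pointwise estimates, from which Theorems \ref{Thm1} and \ref{Thm2} are deduced in Section \ref{sec5}. The singular minimizers are constructed in Section \ref{sec6}.

\section{Preliminaries}
\label{sec2}

We write $\sigma=sp$, $\tau=tq$ and $p^*=np/(n-\sigma)$, so that $\tau=\sigma+\alpha+g$. Unless stated otherwise, the constants $c,C>0$ depend only on $\mathbf{data}=(n,p,q,s,t,\alpha,\Lambda)$. Suprema and oscillations are essential ones, $(v)_D$ is the mean of $v$ on $D$, and $[v]_D$ is the Gagliardo seminorm of $W^{s,p}(D)$. Set
$$
\delta v(x,y)=v(x)-v(y),\quad p_1=p,\quad p_2=q,\quad d\mu_1=K_{sp}\,dxdy,\quad d\mu_2=aK_{tq}\,dxdy.
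$$
The local energy and the tail are
\begin{align*}
\E(v;D)&=\sum_{i=1}^2\iint_{D\times D}|\delta v|^{p_i}d\mu_i,\\
T(v;z,r)&=\sup_{x\in B_r(z)}\int_{\R^n}\frac{|v(y)|^{p-1}}{(r+|y-z|)^{n+\sigma}}+\frac{a(x,y)|v(y)|^{q-1}}{(r+|y-z|)^{n+\tau}}\,dy,
\end{align*}
and $T(v):=T(v;0,1)$. Since $\tau>\alpha$, bounded functions have finite tails. Let $\mathcal A(\Omega)$ be the class of measurable $u:\R^n\to\R$ with $u\in L^p(\Omega)$ and $\mathcal F(u;\Omega)<\infty$.

\begin{definition}
\label{def}
A function $u\in\mathcal A(\Omega)$ is a minimizer if $\mathcal F(u;\Omega)\le\mathcal F(v;\Omega)$ for all $v\in\mathcal A(\Omega)$ equal to $u$ outside $\Omega$. It is a locally bounded minimizer if moreover $u\in L^\infty_{\rm loc}(\Omega)$ and $T(u;z,r)<\infty$ whenever $B_r(z)\Subset\Omega$.
\end{definition}

For every $\varphi\in\mathcal A(\Omega)$ vanishing outside $\Omega$, a minimizer satisfies
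\begin{equation}
\label{EL}
\sum_{i=1}^2\iint|\delta u|^{p_i-2}\delta u\,\delta\varphi\,d\mu_i=0.
\end{equation}
If $k\in\R$ and $r,\omega>0$, then $v(x)=(u(z+rx)-k)/\omega$ minimizes a functional of the same type, with the same $\Lambda$ and with coefficient $\tilde a(x,y)=\omega^{q-p}r^{\sigma-\tau}a(z+rx,z+ry)$. For the rescaled functional,
\begin{equation}
\label{scale}
\begin{gathered}
[\tilde a]_\alpha=\omega^{q-p}r^{-g}[a]_\alpha,\qquad \E(v;B_1)=\omega^{-p}r^{\sigma-n}\E(u;B_r(z)),\\
T(v)=\omega^{1-p}r^\sigma T(u-k;z,r).
\end{gathered}
\end{equation}

We recall three known facts. The first is the Sobolev--Poincar\'e inequality \cite{DPV}. Its constant is uniform because the sets involved are, after dilation, uniformly bi-Lipschitz equivalent to a ball.

\begin{lemma}
\label{SP}
Let $D=B_\ell(x)$, or let $D=B_\ell(x)\cap B_r$ with $x\in B_r$, $\frac12\le r\le1$ and $\ell\le8$. Then $|D|\ge c\ell^n$ and
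$$
\ell^{-\sigma}\|v-(v)_D\|_{L^p(D)}^p+\|v-(v)_D\|_{L^{p^*}(D)}^p\le C[v]_D^p.
$$
\end{lemma}

\begin{lemma}[\cite{BLS} for $p\ge2$, \cite{GL} for $p<2$]
\label{high}
Let $v\in W^{s,p}(B_{1/2})\cap L^\infty(\R^n)$ solve $(-\Delta_p)^sv=f$ weakly in $B_{1/2}$, where $\|v\|_\infty+\|f\|_\infty\le N$. If $0<\gamma_1<\min\{1,\sigma/(p-1)\}$, then $[v]_{C^{0,\gamma_1}(B_{1/4})}\le C(n,s,p,\gamma_1,N)$.
\end{lemma}

\begin{lemma}[\cite{G03}]
\label{it}
Let $0\le y_{j+1}\le Kb^jy_j^{1+\varkappa}$ for $j\ge0$, where $K,\varkappa>0$ and $b>1$. If $0\le y_0\le K^{-1/\varkappa}b^{-1/\varkappa^2}$, then $y_j\to0$.
\end{lemma}

\section{Energy estimates}
\label{sec3}

In Sections \ref{sec3}--\ref{sec5}, $u$ is a locally bounded minimizer. We start with a Caccioppoli inequality whose first error term is restricted to the superlevel set in both variables.

\begin{lemma}
\label{cacc}
Let $B_1\Subset\Omega$ and $0<b<r\le1$. Let $0\le\eta\le1$ be Lipschitz and vanish outside $B_{r-b}$. Put $w_\pm=(u-k)_\pm$ and $S=B_r\cap\{u>k\}$. Then
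\begin{align*}
&\sum_{i=1}^2\iint_{B_r\times B_r}\min\{\eta(x),\eta(y)\}^q\big(|\delta w_+|^{p_i}+w_+(x)w_-(y)^{p_i-1}\big)d\mu_i\\
&\qquad\le C\sum_{i=1}^2\|w_+\|_{L^\infty(B_r)}^{p_i}\iint_{S\times S}|\delta\eta|^{p_i}d\mu_i+Cb^{-n-\tau}T(w_+)\int_{B_r}w_+\,dx.
\end{align*}
\end{lemma}

\begin{proof}
Take $\varphi=\eta^qw_+$ in \eqref{EL}, and let $I=|\delta u|^{m-2}\delta u\,\delta\varphi$ with $m\in\{p,q\}$. If $x,y\in B_r\setminus S$, then $I=0$. If $x\in S$ and $y\in B_r\setminus S$, then
$$
I=\eta(x)^qw_+(x)\big(w_+(x)+w_-(y)\big)^{m-1}\ge\tfrac12\eta(x)^q\big(|\delta w_+|^m+w_+(x)w_-(y)^{m-1}\big).
$$
If $x,y\in S$ and, say, $\eta(x)\ge\eta(y)$, then
\begin{align*}
I&\ge\eta(x)^q|\delta w_+|^m-q\eta(x)^{q-1}|\delta\eta|\,w_+(y)|\delta w_+|^{m-1}\\
&\ge\tfrac12\eta(x)^q|\delta w_+|^m-Cw_+(y)^m|\delta\eta|^m,
\end{align*}
by Young's inequality and $(q-1)m/(m-1)\ge q$. Finally, if $x\in B_{r-b}$ and $y\notin B_r$, then $I\ge-w_+(x)w_+(y)^{m-1}$ and $|x-y|\ge b(1+|y|)/2$. Integration and symmetry give the result.
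\end{proof}

The next lemma is the main tool of the paper. It constructs a cut-off function for which the interaction of a superlevel set with itself is much smaller than its interaction with the complement. No upper bound on $a$ is needed.

\begin{lemma}
\label{cut}
There is $\nu_0=\nu_0(\mathbf{data})\in(0,1)$ with the following property. Let $A\ge\max\{1,[a]_\alpha\}$, $\frac12\le\rho<r\le1$, $b=r-\rho$ and $h,Y>0$. Let $w\ge0$ satisfy $[w]_{B_r}^p+\|w\|_{L^p(B_r)}^p\le Y$, put $G=B_r\cap\{w>h\}$, and assume
$$
\nu:=\Big(\frac{A^\theta Y}{bh^p}\Big)^{\frac1{1+\theta}}\le\nu_0.
$$
Then there is a $\frac4b$-Lipschitz function $0\le\eta\le1$, equal to $1$ on $B_\rho$ and to $0$ outside $B_{r-b/2}$, such that for every $x\in B_r$
\begin{equation}
\label{cut0}
\int_G\frac{a(x,y)|\delta\eta(x,y)|^q}{|x-y|^{n+\tau}}dy\le\frac{C\nu}{b^q}\int_{B_r\setminus G}\frac1{|x-z|^{n+\sigma}}+\frac{a(x,z)}{|x-z|^{n+\tau}}\,dz.
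\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the scales.} Set $\lambda=(\nu/A)^\theta$ and $\ell_0=(\nu/A)^{1/(q-g)}$, so that $Y/b=h^p\nu\lambda$. Let $\ell_j=2^j\ell_0$, and let $J$ be the first index with $\ell_J\ge2$. Since $\lambda=\ell_0^{\theta(q-g)}$ and $\theta(q-g)\ge n-1-\sigma$,
\begin{equation}
\label{cut1}
\lambda\ell_j^{1+\sigma-n}\le C2^{-j\theta(q-g)}\qquad(0\le j\le J+1).
\end{equation}
Hence $\varrho_j:=\min\{\ell_j,(\lambda\ell_j)^{1/(n-\sigma)}\}$ is comparable to $(\lambda\ell_j)^{1/(n-\sigma)}$. We claim that
\begin{equation}
\label{cut2}
A\varrho_j^{n+\sigma+\alpha}\ell_j^{q-n-\tau}\le C\nu\qquad(0\le j\le J).
\end{equation}
Indeed, $(\lambda\ell)^{(n+\sigma+\alpha)/(n-\sigma)}\ell^{q-n-\tau}$ is monotone in $\ell$. At $\ell=\ell_0$ it is at most $C\ell_0^{q-g}=C\nu/A$, by \eqref{cut1}. At $\ell=4$ it is at most $C\lambda^{1/\theta}=C\nu/A$, because $\theta\ge(n-\sigma)/(n+\sigma+\alpha)$. This is where the two entries of $\theta$ are used.

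\textbf{Step 2: the cut-off function.} Define a measure on $\R$, of mass at most $Y$, by
$$
m(E)=\int_{\{x\in B_r:\,|x|\in E\}}\int_{B_r}\frac{|\delta w|^p}{|x-y|^{n+\sigma}}dydx.
$$
By the weak type estimate for the maximal function, there is a set $Z\subset(\rho,\rho+b/2)$ with $|Z|\ge b/4$ such that
$$
m([\xi-\ell,\xi+\ell])\le C\ell\,Y/b\qquad\text{for all }\xi\in Z,\ \ell>0.
$$
We take $\eta(x)=|Z\cap(|x|,\infty)|/|Z|$.

\textbf{Step 3: $G$ is thin where $\eta$ varies.} Fix $x\in B_r$ and put $D_j=B_{\ell_j}(x)\cap B_r$, so that $D_J=D_{J+1}=B_r$. Let $j_0$ be the first index for which $\eta$ is not constant on $D_{j_0}$. Then $Z$ has a point within distance $\ell_{j_0}$ of $|x|$, and therefore
$$
[w]_{D_j}^p\le Ch^p\nu\lambda\ell_j\qquad(j_0\le j\le J+1).
$$
By Lemma \ref{SP} and \eqref{cut1}, $|(w)_{D_j}-(w)_{D_{j+1}}|\le Ch\nu^{1/p}2^{-j\theta(q-g)/p}$ for $j_0\le j\le J$. Also $(w)_{B_r}\le Ch\nu^{1/p}$. Thus $(w)_{D_j}\le h/2$ for all $j\ge j_0$ if $\nu_0$ is small, and Lemma \ref{SP} gives
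\begin{equation}
\label{cut3}
|G\cap D_{j+1}|\le C(\nu\lambda\ell_j)^{\frac n{n-\sigma}}\le C\nu\varrho_j^n\qquad(j_0\le j\le J).
\end{equation}
Decreasing $\nu_0$, we deduce for these $j$ that
\begin{equation}
\label{cut4}
|B_{\varrho_j}(y)\cap D_{j+1}\setminus G|\ge c\varrho_j^n\qquad\text{for all }y\in D_j.
\end{equation}

\textbf{Step 4: summation.} Write the integral on the right of \eqref{cut0} as $I_1+I_2$. Taking $y=x$ in \eqref{cut4}, we get
\begin{equation}
\label{cut5}
\sum_{j\ge j_0}\varrho_j^{-\sigma}\le C\varrho_{j_0}^{-\sigma}\le CI_1.
\end{equation}
For $y\in D_j$, average the inequality $a(x,y)\le A\varrho_j^\alpha+a(x,z)$ over the points $z$ of the set in \eqref{cut4}. Together with \eqref{cut3}, this yields
$$
\int_{G\cap D_j}a(x,y)\,dy\le C\nu\Big(A\varrho_j^{n+\alpha}+\int_{D_{j+1}\setminus G}a(x,z)\,dz\Big).
$$
By \eqref{cut2} and \eqref{cut5}, the sets $D_j\setminus D_{j-1}$ with $\max\{j_0,1\}\le j\le J$ therefore contribute to the left side of \eqref{cut0} at most
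$$
\frac{C\nu}{b^q}\sum_j\Big(\varrho_j^{-\sigma}+\ell_j^{-n-\tau}\int_{D_{j+1}\setminus G}a(x,z)\,dz\Big)\le\frac{C\nu}{b^q}(I_1+I_2).
$$
If $j_0\ge1$, then $D_{j_0-1}$ contributes nothing. If $j_0=0$, then $|D_0\setminus G|\ge c\ell_0^n$ by \eqref{cut3}, so $\sup_{D_0}a(x,\cdot)\le CA\ell_0^\alpha+C\ell_0^\tau I_2$. In this case $D_0$ contributes at most
$$
Cb^{-q}\ell_0^{q-\tau}\sup_{D_0}a(x,\cdot)\le Cb^{-q}\big(A\ell_0^{q-g}\ell_0^{-\sigma}+\ell_0^qI_2\big)\le C\nu b^{-q}(I_1+I_2).\qedhere
$$
\end{proof}

\section{Towards partial regularity: pointwise estimates}
\label{sec4}

We first prove a De Giorgi-type lemma with a precise dependence on $[a]_\alpha$.

\begin{lemma}
\label{DG}
Let $B_1\Subset\Omega$, $A\ge\max\{1,[a]_\alpha\}$, and $u\le M$ in $B_1$ with $M\ge1$. Suppose that $\E(u_+;B_1)+\|u_+\|_{L^p(B_1)}^p\le Y$. There is $\varepsilon_0=\varepsilon_0(\mathbf{data},M)\in(0,1)$ such that if
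$$
A^\theta Y\le\varepsilon_0\qquad\text{and}\qquad T(u_+)Y^{\frac\sigma{n-\sigma}}\le\varepsilon_0,
$$
then $u\le1$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Constants may depend on $M$. Put
$$
r_j=\tfrac12+2^{-j-1},\qquad w_j=(u-1+2^{-j})_+,\qquad Y_j=\E(w_j;B_{r_j})+\|w_j\|_{L^p(B_{r_j})}^p.
$$
The sequence $Y_j$ is nonincreasing, and we may assume it is positive. Let $b=h=2^{-j-2}$ and $S=B_{r_j}\cap\{w_{j+1}>0\}=B_{r_j}\cap\{w_j>2h\}$. By Sobolev's inequality, $|S|\le C(h^{-p}Y_j)^{n/(n-\sigma)}$.

Let $\nu$ and $G$ be as in Lemma \ref{cut} for $w=w_j$, $r=r_j$, $\rho=r_{j+1}$, with $\Lambda Y_j$ in place of $Y$. Suppose first that $\nu\le\nu_0$. We have $S\subset G$, and $|\delta w_j|\ge h$ on $S\times(B_{r_j}\setminus G)$. Integrating \eqref{cut0} over $S$ thus gives
$$
\iint_{S\times S}|\delta\eta|^qd\mu_2\le C\nu b^{-q}h^{-q}Y_j.
$$
Moreover $\iint_{S\times S}|\delta\eta|^pd\mu_1\le Cb^{-p}|S|$. Lemma \ref{cacc} now yields
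$$
Y_{j+1}\le C^{j+1}\Big[(1+T(u_+))Y_j^{\frac\sigma{n-\sigma}}+(A^\theta Y_j)^{\frac1{1+\theta}}\Big]Y_j.
$$
If $\nu>\nu_0$, the same inequality follows from $Y_{j+1}\le Y_j$. With $y_j=Y_j/Y\le1$ and $\varkappa=\min\{\frac\sigma{n-\sigma},\frac1{1+\theta}\}$ we obtain $y_{j+1}\le3C^{j+1}\varepsilon_0^\varkappa y_j^{1+\varkappa}$. Lemma \ref{it} finishes the proof.
\end{proof}

Next we pass from decay of the energy at a point to decay in the supremum norm. The main issue is the tail condition in Lemma \ref{DG}.

\begin{lemma}
\label{point}
Let $(d,\kappa)=(d_1,0)$ or $(d,\kappa)=(d_2,\gamma)$, and assume $d\le n$. Let $z\in\Omega$ satisfy $a(z,z)=0$ and $\E(u;B_R(z))=o(R^d)$ as $R\to0$. Then there is $u_z\in\R$ such that $\|u-u_z\|_{L^\infty(B_R(z))}=o(R^\kappa)$.
\end{lemma}

\begin{proof}
Let $z=0$ and write $d=n-\sigma+g\Theta$. Then $\Theta\ge\theta$ and $p\kappa\le g\Theta\le\sigma$. In the second case we also have $\Theta\ge p/(q-p)$. By Lemma \ref{SP}, the means $(u)_{B_R}$ converge to some $u_z$ at the rate $o(R^{g\Theta/p})$. We subtract this constant. Lemma \ref{SP} then shows that for every $\varepsilon>0$ there is $R_1\in(0,1)$ with
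\begin{equation}
\label{pt1}
\E(u;B_{2R})+\|u\|_{L^{p^*}(B_{2R})}^p\le\varepsilon R^d\qquad(R\le R_1).
\end{equation}
Put $m(R)=\sup_{B_R}u_+$. By symmetry, it suffices to rule out $m_*:=\limsup_{R\to0}R^{-\kappa}m(R)>0$. Below, constants may depend on $u$, $a$ and $m_*$, but not on $\varepsilon,R_1,r$ or $L$.

\textbf{Step 1: choice of a scale.} After decreasing $R_1$, there are arbitrarily small $\rho$ such that
$$
m(\rho)\ge\min\{1,m_*/2\}\rho^\kappa,\qquad m(R)\le4m(\rho)(R/\rho)^\kappa\quad(\rho\le R\le R_1).
$$
This is clear if $m_*<\infty$. If $m_*=\infty$, let $\rho$ almost maximize $R^{-\kappa}m(R)$ on $[\rho_0,R_1]$, and send $\rho_0$ to $0$.

Put $r=2\rho$, $\omega=m(\rho)/3\ge cr^\kappa$, and
$$
X(R,h)=\varepsilon R^{g\Theta}h^{-p},\qquad X_0=X(r,\omega)\le C\varepsilon.
$$
We may assume $X_0\le1$. Consider the pairs $(R,h)$ with $r\le R\le R_1$ and $\omega\le h\le m(R)$. They satisfy
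\begin{equation}
\label{pt2}
h\le C\omega(R/r)^\kappa,\qquad X(R,h)\ge cX_0,\qquad h^{q-p}R^{-g}X(R,h)^{1/\Theta}\le C\varepsilon^{1/\Theta}.
\end{equation}
For the last bound, note that its left side equals $\varepsilon^{1/\Theta}h^{q-p-p/\Theta}$. If $\kappa=0$, then $c\le h\le C$. If $\kappa=\gamma$, then $h\le C$ and the exponent is nonnegative.

\textbf{Step 2: the weighted tail.} Fix $x\in B_r$ and such a pair $(R,h)$. Set
$$
\varrho=RX(R,h)^{\frac1{n-\sigma}},\qquad\bar\varrho=\min\{\varrho,R\},\qquad U=B_R\cap\{u>h\}.
$$
By \eqref{pt1}, $|B_{2R}\cap\{u>h/2\}|\le C\bar\varrho^{\,n}$. We claim that for all large $L$
\begin{equation}
\label{pt3}
\int_Ua(x,y)\,dy\le CL^\alpha\bar\varrho^{\,n+\alpha}+C(L\varrho)^{-n}R^{n+\tau}h^{-q}\varepsilon R^d.
\end{equation}
If $L\varrho\ge R$, this follows from $a(0,0)=0$, which gives $a\le CR^\alpha\le C(L\bar\varrho)^\alpha$ on $B_R\times B_R$. If $L\varrho<R$, then $u\le h/2$ on at least half of $B_{L\varrho}(x)\subset B_{2R}$. Average $a(x,y)\le C(L\varrho)^\alpha+a(x',y)$ over these points $x'$, and integrate over $y\in U$. Since $|\delta u(x',y)|\ge h/2$, the energy bound in \eqref{pt1} gives \eqref{pt3}.

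Now $\varepsilon R^d=h^p\varrho^{n-\sigma}$, and $(\bar\varrho/R)^{n+\sigma+\alpha}\le X(R,h)^{1/\Theta}$ by the definition of $\theta$. With $\chi=L^\alpha\varepsilon^{1/\Theta}+L^{-n}$, it follows from \eqref{pt2} and \eqref{pt3} that
$$
\frac{h^{q-1}}{R^{n+\tau}}\int_Ua(x,y)\,dy\le C\chi h^{p-1}\bar\varrho^{\,-\sigma}\le C\chi X_0^{-\frac\sigma{n-\sigma}}h^{p-1}R^{-\sigma}.
$$
We sum over $h=2^i\omega\le m(R)$ and then over $R=2^jr\le R_1$, where $i,j\ge0$. Both sums are geometric, as $\kappa(p-1)<\sigma$. This bounds the weighted part of the tail of $(u-\omega)_+$ over $B_{R_1/2}$. The unweighted part over this ball is at most $C\omega^{p-1}r^{-\sigma}$ by Step 1. The region $|y|\ge R_1/2$ contributes at most a constant $F$ that depends on $R_1$ but not on $r$. Hence
\begin{equation}
\label{pt4}
T((u-\omega)_+;0,r)\le C\big(1+\chi X_0^{-\frac\sigma{n-\sigma}}\big)\omega^{p-1}r^{-\sigma}+F.
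\end{equation}

\textbf{Step 3: conclusion.} We apply Lemma \ref{DG} to $v(x)=(u(rx)-\omega)/\omega$. By \eqref{scale} and \eqref{pt1}, we may take $M=24$, $Y=CX_0$ and $A=1+[a]_\alpha\omega^{q-p}r^{-g}$. From \eqref{pt2} and \eqref{pt4},
$$
A^\theta Y\le C\varepsilon+C\varepsilon^{\theta/\Theta},\qquad T(v_+)Y^{\frac\sigma{n-\sigma}}\le C\chi+C\big(1+Fr^{\sigma-\kappa(p-1)}\big)\varepsilon^{\frac\sigma{n-\sigma}}.
$$
Choose $L$ large, then $\varepsilon$ small, and finally $r$ small, so that both quantities are below $\varepsilon_0$. Then $3\omega=m(\rho)\le2\omega$, a contradiction.
\end{proof}

The last two lemmas deal with the two phases. Where $a$ is comparable to a constant, no gap condition is needed. The argument is that of \cite{Coz} and \cite[Section 4]{FZ}; we include it because we need uniformity in that constant.

\begin{lemma}
\label{qphase}
Let $B_1\Subset\Omega$ and $0<a_0\le a\le2a_0$ on $B_1\times B_1$. Suppose that $a_0+[a]_\alpha+\|u\|_{L^\infty(B_1)}+T(u)\le N$. Then
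$$
\osc_{B_r}u\le C(\mathbf{data},N)\,r^{\beta_0}\qquad(0<r\le1),
$$
where $\beta_0=\beta_0(\mathbf{data})>0$.
\end{lemma}

\begin{proof}
Let $r_j=4^{-j}$ and $\omega_j=\omega_0r_j^{\beta_0}$ with $\omega_0\ge2N$. We construct nested intervals $[M_j-\omega_j,M_j]$ containing the values of $u$ on $B_{r_j}$. Assume this is done up to the index $j$, and write $r=r_j$, $\omega=\omega_j$. Up to a change of sign, $u\le M_j-\omega/2$ on half of $B_{r/2}$. Let $h=\epsilon\omega$ with $\epsilon\le1/8$, and put
$$
v(x)=\frac{u(rx)-M_j}h+2,\qquad\hat a=a_0h^{q-p}r^{\sigma-\tau}.
$$
Then $v\le2$ in $B_1$, and $v(y)\le2+\epsilon^{-1}(|4y|^{\beta_0}-1)$ for $1\le|y|<1/r$. For $|y|\ge1/r$ we have $hv_+(y)\le|u(ry)|+N$. If $\beta_0$ is small in terms of $\epsilon$, dominated convergence gives
$$
T(v_+)\le C(1+\hat a)+C(N)h^{1-p}r^\sigma.
$$
The last term is at most $1$ if $\beta_0(p-1)\le\sigma$ and $\omega_0=\omega_0(\epsilon,N)$ is large.

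Let $(\bar s,\bar p)=(s,p)$ if $\hat a\le1$, and $(\bar s,\bar p)=(t,q)$ otherwise. Divide the inequality of Lemma \ref{cacc} by $1+\hat a$. For $0\le k\le1$ and $\frac14\le\rho<\rho'\le1$ we get
$$
[(v-k)_+]_{W^{\bar s,\bar p}(B_\rho)}^{\bar p}+\int_{B_\rho}(v-k)_+\,dx\int_{B_\rho}(v-k)_-^{\bar p-1}dy\le\frac{C|B_{\rho'}\cap\{v>k\}|}{(\rho'-\rho)^{n+q}}.
$$
Put $Z_l=|B_{1/4+2^{-l-2}}\cap\{v>1-2^{-l-1}\}|$. Since $v\le-1/(4\epsilon)$ on half of $B_{1/2}$, the second term with $k=0$ gives $Z_0\le C\epsilon^{p-1}$. The first term and Sobolev's inequality give $Z_{l+1}\le C^{l+1}Z_l^{1+\varkappa}$ for some $\varkappa(\mathbf{data})>0$. By Lemma \ref{it}, $v\le1$ in $B_{1/4}$ if $\epsilon=\epsilon(\mathbf{data})$ is small. Thus $u\le M_j-\epsilon\omega_j$ in $B_{r_{j+1}}$. The induction closes once $4^{-\beta_0}\ge1-\epsilon$.
\end{proof}

Where $a$ is small, we compare with the fractional $p$-Laplacian.

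\begin{lemma}
\label{pphase}
Let $\gamma\le s$ and $B_1\Subset\Omega$. There are $\lambda,\varepsilon_1\in(0,1)$, depending on $\mathbf{data}$, with the following property. If $\|u\|_{L^\infty(B_1)}\le1$, $T(u)\le1$ and
$$
a(0,0)+[a]_\alpha+\osc_{B_1\times B_1}|x-y|^{n+\sigma}K_{sp}\le\varepsilon_1,
$$
then for some $k\in\R$
$$
\|u-k\|_{L^\infty(B_\lambda)}\le\lambda^\gamma,\qquad T(u-k;0,\lambda)\le\lambda^{\gamma(p-1)-\sigma}.
$$
\end{lemma}

\begin{proof}
Fix $\gamma_1$ with $s<\gamma_1<\min\{1,\sigma/(p-1)\}$, and let $\lambda\le1/16$. Consider functionals and minimizers $u_j$ satisfying the hypotheses with $\varepsilon_1=1/j$. By Lemma \ref{cacc}, $\E(u_j;B_{3/4})\le C$. Along a subsequence, $u_j$ converges a.e.\ in $B_{3/4}$ to some $v\in W^{s,p}(B_{3/4})$, and the functions $|x-y|^{n+\sigma}K_{sp}$ converge uniformly on $B_1\times B_1$ to a constant. Extend $v$ by zero.

Take $\varphi\in C_0^\infty(B_{1/2})$ in \eqref{EL}. The pairs outside $B_{3/4}\times B_{3/4}$ contribute at most $C\|\varphi\|_{L^1}$. On $B_{3/4}\times B_{3/4}$ the $q$-term tends to zero by H\"older's inequality, and the $p$-term converges by weak compactness in $L^{p/(p-1)}$. Hence $(-\Delta_p)^sv=f$ in $B_{1/2}$ with $\|f\|_\infty\le C$. With $k=v(0)$, Lemma \ref{high} gives $|v(y)-k|\le C_0|y|^{\gamma_1}$ in $B_{1/4}$.

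Splitting the tail at $|y|=1/4$ and using dominated convergence, we find
$$
\limsup_{j\to\infty}T(u_j-k;0,\lambda)\le C\lambda^{\gamma_1(p-1)-\sigma}.
$$
Next let $k'=k+2C_0(4\lambda)^{\gamma_1}$. Then $|B_{4\lambda}\cap\{u_j>k'\}|\to0$, so $\E((u_j-k')_+;B_{2\lambda})\to0$ by Lemma \ref{cacc}. For large $j$, Lemma \ref{DG} therefore applies to $\lambda^{-\gamma_1}(u_j(2\lambda x)-k')$. Arguing likewise for $-u_j$, we obtain $\|u_j-k\|_{L^\infty(B_\lambda)}\le C\lambda^{\gamma_1}$.

The constants in these two bounds depend only on $\mathbf{data}$. Since $\gamma_1>\gamma$, we can fix $\lambda=\lambda(\mathbf{data})$ so that every such sequence has terms satisfying the conclusion. This proves the existence of $\varepsilon_1$.
\end{proof}

\section{Proof of partial regularity}
\label{sec5}

For $0<d\le n$ put
$$
E_d=\Big\{z\in\Omega:\limsup_{R\to0}R^{-d}\E(u;B_R(z))>0\Big\}.
$$
Then $\mathcal H^d(E_d)=0$. Indeed, for $E\subset\Omega$ let $m_\ell(E)$ be the energy of $u$ on $\{(x,y):x\in E,\ |x-y|<\ell\}$. This is a measure, $m_\ell(\Omega)\to0$ as $\ell\to0$, and $\E(u;B_R(z))\le m_\ell(B_R(z))$ for $2R<\ell$. By the usual density theorem, the set where the upper limit exceeds $\varepsilon$ has $\mathcal H^d$ measure at most $Cm_\ell(\Omega)/\varepsilon$, for every $\ell$.

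\medskip
\noindent\textbf{Proof of Theorem \ref{Thm1}.}
Suppose $a(z,z)>0$. For small $r$, Lemma \ref{qphase} applies after rescaling in all the balls $B_r(x)$, $x\in B_r(z)$, with the same $N$. Hence $z\notin\Sing(u)$. If $a(z,z)=0$ and $z\notin E_{d_1}$, then $z\notin\Disc(u)$ by Lemma \ref{point}. Thus $\Disc(u)\subset E_{d_1}$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm2}.}
The hypothesis $d_2\le n$ implies $p<q$ and $\gamma\le s$. By the previous proof, it suffices to show that $z\notin\Sing(u)$ when $a(z,z)=0$ and $z\notin E_{d_2}$.

Lemma \ref{point} gives $\|u-u_z\|_{L^\infty(B_r(z))}=o(r^\gamma)$. For $x\in B_r(z)$ we have $a(x,y)\le C(r+|y-z|)^\alpha$, and
$$
\alpha+\gamma(q-1)-\tau=\gamma(p-1)-\sigma<0.
$$
It follows that $T(u-u_z;z,r)=o(r^{\gamma(p-1)-\sigma})$.

Let $\lambda,\varepsilon_1$ come from Lemma \ref{pphase}. Put $A=1+[a]_\alpha$ and fix $\epsilon>0$ with $7A\epsilon^{q-p}\le\varepsilon_1/2$. For $x\in B_r(z)$, $r_j=\lambda^jr$ and $\omega_j=\epsilon r_j^\gamma$, consider the statement that, for some $k_j\in\R$,
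\begin{equation}
\label{ind}
\|u-k_j\|_{L^\infty(B_{r_j}(x))}\le\omega_j,\qquad T(u-k_j;x,r_j)\le\omega_j^{p-1}r_j^{-\sigma}.
\end{equation}
We fix $r$ so small that \eqref{ind} holds for $j=0$ and all $x\in B_r(z)$, and that the coefficient of $K_{sp}$ oscillates by at most $\varepsilon_1/2$ on $B_{2r}(z)\times B_{2r}(z)$.

Rescaling $B_{r_j}(x)$ with amplitude $\omega_j$ multiplies $a$ by $\epsilon^{q-p}r_j^{-\alpha}$, and the new H\"older seminorm is $\epsilon^{q-p}[a]_\alpha$. By Lemma \ref{pphase}, \eqref{ind} passes from $j$ to $j+1$ as long as $a(x,x)\le6Ar_j^\alpha$. This inequality holds for $j=0$. If it holds for all $j$, then $\osc_{B_\rho(x)}u\le C\rho^\gamma$ for $\rho\le r$.

Otherwise let $j$ be the first index at which it fails, so that $6Ar_j^\alpha<a(x,x)\le6A\lambda^{-\alpha}r_j^\alpha$. On $B_{r_j}(x)\times B_{r_j}(x)$ the coefficient then lies between $\frac23a(x,x)$ and $\frac43a(x,x)$. Lemma \ref{qphase} applies to the rescaled function with $N=N(\mathbf{data})$, and gives $\osc_{B_\rho(x)}u\le C\omega_j(\rho/r_j)^{\beta_0}$ for $\rho\le r_j$.

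In both cases $\osc_{B_\rho(x)}u\le C\rho^{\min\{\gamma,\beta_0\}}$ for all $\rho\le r$, uniformly in $x\in B_r(z)$. So $u$ is H\"older continuous near $z$. \hfill$\Box$

\section{Singular minimizers}
\label{sec6}

In this section the functional is the prototype. We write $[v]=[v]_{\R^n}$ and
$$
\langle v\rangle_a^q=\iint_{\R^{2n}}\frac{a(x,y)|\delta v|^q}{|x-y|^{n+\tau}}dxdy.
$$
Let $\psi\in W^{s,p}(\R^n)$ satisfy $\langle\psi\rangle_a<\infty$, and $0\le\psi\le1$ outside $\Omega$. By the direct method, $[v]^p+\langle v\rangle_a^q$ has a minimizer $u$ among the functions equal to $\psi$ outside $\Omega$. Truncation shows that $0\le u\le1$, and $u$ is a minimizer of \eqref{main}.

For balls $P,P'$ whose smaller radius is $r$, we call
$$
a_{P,P'}(x,y)=\Big(r-\operatorname{dist}\big((x,y),(P\times P')\cup(P'\times P)\big)\Big)_+^\alpha
$$
the \emph{link} between them. It vanishes outside $(2P\times2P')\cup(2P'\times2P)$. A supremum of links with bounded radii satisfies \eqref{a} with $[a]_\alpha\le1$. If $a\ge a_{P,P'}$ and $\operatorname{diam}(P\cup P')\le\ell$, then
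\begin{equation}
\label{link}
|(v)_P-(v)_{P'}|^q+\fint_P|v-(v)_P|^qdx\le\frac{C\ell^{n+\tau}}{r^{2n+\alpha}}\iint_{P\times P'}\frac{a|\delta v|^q}{|x-y|^{n+\tau}}dxdy,
\end{equation}
since the left side is at most $C\fint_P\fint_{P'}|\delta v|^q$.

We also need Cantor sets. Given $0<d\le n$, put
$$
\lambda=2^{-n/d},\qquad L_k=\lambda^k\frac{k+2}{2k+2},\qquad r_k=\frac{L_k}{100(k+2)^2},
$$
so that $L_k-2L_{k+1}\ge100r_k$. Start from $Q_0=[0,1]^n$, and replace each cube of generation $k$ by its $2^n$ corner cubes of side $L_{k+1}$. There are $\lambda^{-kd}$ cubes of generation $k$. We denote by $x_Q$ the centre of $Q$ and by $Q'$ its parent. Let $\K$ be the limit set and $\mm$ the uniform probability measure on it. Since $\mm(B_\rho(x))\le C\rho^d$, sets of positive $\mm$ measure have positive $\mathcal H^d$ measure. A function of the cubes of one generation is regarded as a function on $\K$, and $\|\cdot\|$ is the norm of $L^q(\mm)$. In the proof of Theorem \ref{Thm3} we take $\Omega=B_{10n}$, and constants may depend on the exponents chosen in the construction.

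\medskip
\noindent\textbf{Proof of Theorem \ref{Thm3}(i).}
We may assume $d>n-\sigma$. Let $\varepsilon_k=\epsilon\lambda^{k\zeta}$, with $\zeta>1$ and $\epsilon$ small, and let $P_Q=B_{\varepsilon_k}(x_Q)$ for $Q$ of generation $k$. For $k\ge1$, divide the segment from $x_{Q'}$ to $x_Q$ into $N_k$ equal parts, and centre a ball of radius $\varepsilon_k$ at each interior division point. Link consecutive balls of the resulting chain from $P_{Q'}$ to $P_Q$. Also link $P_{Q_0}$ to a ball $P_*$ of radius $\epsilon$ at distance $1$ from $\Omega$. Let $a'$ be the supremum of all these links. We make one of two choices.

\textbf{Long jumps.} If $\theta=(n-\sigma)/(n+\sigma+\alpha)$, take $N_k=1$. The inequality $d<d_1$ reads $d(n+\sigma+\alpha)<(n-\sigma)(n+\tau)$. For $\zeta$ slightly larger than $d/(n-\sigma)$ it gives
$$
\zeta(2n+\alpha)-n-\tau<d<\zeta(n-\sigma).
$$

\textbf{Thin tubes.} Otherwise $\sigma<n-1$, and we take $N_k=\lceil\lambda^k/\varepsilon_k\rceil$. Now $d<d_1$ reads $(d-1)(q-g)<q(n-1-\sigma)$. For $\zeta$ slightly larger than $(d-1)/(n-1-\sigma)$ it gives
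$$
1-q+\zeta(n-1-\sigma+q-g)<d<1+\zeta(n-1-\sigma).
$$

With either choice, the two sequences
$$
e_k=\lambda^{-kd}N_k\varepsilon_k^{n-\sigma},\qquad f_k=\lambda^{kd}N_k^{q-1}(\lambda^k/N_k)^{n+\tau}\varepsilon_k^{-2n-\alpha}
$$
decay geometrically, and $\sum_ke_k\to0$ as $\epsilon\to0$.

For each ball $P$ of the construction take a standard cut-off function equal to $1$ on $2P$ and supported in $3P$. Let $\psi$ be the supremum of these functions. Then $\langle\psi\rangle_{a'}=0$ and $[\psi]^p\le C\sum_{k\ge0}e_k$. Let $u$ be the minimizer with datum $\psi$ and coefficient $a=Ha'$, where $H\ge1$. Then
$$
[u]^p+H\langle u\rangle_{a'}^q\le[\psi]^p.
$$
For $\xi\in\K$, let $Q_k$ be the cube of generation $k$ containing $\xi$, and set
\begin{align*}
S_1(\xi)&=|(u)_{Q_0}|+\sum_{k\ge1}|(u)_{Q_k}-(u)_{Q_{k-1}}|,\\
S_2(\xi)&=|1-(u)_{P_{Q_0}}|+\sum_{k\ge1}|(u)_{P_{Q_k}}-(u)_{P_{Q_{k-1}}}|.
\end{align*}
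The Sobolev and Poincar\'e inequalities give
$$
\int S_1\,d\mm\le C\sum_{k\ge0}\lambda^{k(d-n+\sigma)/p}[u]\le C[\psi].
$$
Within one generation, the products of linked balls have bounded overlap. So \eqref{link}, H\"older's inequality along each chain, and $u=1$ on $P_*$ give
$$
\int S_2\,d\mm\le\Big(C(\epsilon)+C\sum_{k\ge1}f_k^{1/q}\Big)\langle u\rangle_{a'}\le C(\epsilon)H^{-1/q}.
$$
Choose $\epsilon$ small and then $H$ large. Then $S_1+S_2\le1/2$ on a set of positive $\mm$ measure. For $\xi$ in this set, $(u)_{P_{Q_k}}-(u)_{Q_k}\ge1/2$ for all $k$, and hence $\xi\in\Disc(u)$. \hfill$\Box$

\medskip
For part (ii) we use a series--parallel network. A \emph{template} consists of two balls $P^0,P^1$ of equal radius with $2P^i\subset B_1$, a function $\chi\in W^{s,p}(\R^n)$ vanishing outside $B_1$, and a coefficient $a_*$ satisfying \eqref{a} and vanishing outside $B_1\times B_1$, such that
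$$
\chi=i\ \text{ on }2P^i\quad(i=0,1),\qquad\langle\chi\rangle_{a_*}=0.
$$
A smooth $\chi$ with $a_*=0$ gives a trivial template. For a cube $Q$ of generation $k$, we move the template to $B_Q:=B_{r_k}(x_Q)$ by translation and dilation, and multiply the coefficient by $r_k^\alpha$. This gives \emph{terminals} $P_Q^0,P_Q^1$, a function $\chi_Q$ and a coefficient $a_Q$. The balls $B_Q$ are pairwise disjoint. Constants may now depend on the template.

Let $0\le\beta\le d/n$ and $\omega_k=2^{-\lfloor k\beta n/d\rfloor}$, which is comparable to $\lambda^{k\beta}$. The cubes of generation $k\ge1$ are divided into \emph{groups} and linked as follows.
\begin{itemize}
\item If $\omega_k=\omega_{k-1}$, each cube $Q$ is a group. We link $P_Q^i$ to $P_{Q'}^i$ for $i=0,1$.
\item If $\omega_k=\omega_{k-1}/2$, the children of each $Q'$ are grouped in ordered pairs $(Q,\tilde Q)$. We link $P_{Q'}^0$ to $P_Q^0$, then $P_Q^1$ to $P_{\tilde Q}^0$, and $P_{\tilde Q}^1$ to $P_{Q'}^1$.
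\end{itemize}
Let $a'$ be the supremum of these links and of all the $a_Q$. Let $\Pi_k$ denote averaging over the groups of generation $k$. A sequence $M=(M_k)_{k\ge0}$, with $M_k$ a function of the cubes of generation $k$, is \emph{compatible} if $\Pi_kM_k=M_{k-1}$ for $k\ge1$. For a function $v$ and $Q$ of generation $k$, put
$$
W_k(v)(Q)=\frac{(v)_{P_Q^1}-(v)_{P_Q^0}}{\omega_k},\qquad O_k(v)(Q)=\frac1{\omega_k}\sum_{i=0}^1\Big(\fint_{P_Q^i}|v-(v)_{P_Q^i}|^qdx\Big)^{1/q},
$$
and $R_k(v)=\Pi_kW_k(v)-W_{k-1}(v)$.

\begin{lemma}
\label{net}
Assume
\begin{equation}
\label{beta}
n-\sigma-g+q\beta<d<n-\sigma+p\beta.
\end{equation}
Then there is $\vartheta\in(0,1)$ with the following properties.
\begin{itemize}
\item[(a)] For $k\ge1$, $\|R_k(v)\|+\|O_k(v)\|\le C\vartheta^k\langle v\rangle_{a'}$.
\item[(b)] Let $M$ be compatible and $\sum_k\vartheta^k\|M_k\|<\infty$. There is a function $\Phi[M]$ with compact support in $\Omega$, constant on each $2P_Q^i$ and zero on $2P_{Q_0}^0$, such that
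$$
W_k(\Phi[M])=M_k,\qquad\langle\Phi[M]\rangle_{a'}=0,\qquad[\Phi[M]]\le C\sum_k\vartheta^k\|M_k\|.
$$
\end{itemize}
\end{lemma}

\begin{proof}
On each group, $\omega_{k-1}R_k(v)$ is a signed sum of at most three differences of means across links. Every terminal of generation $k$ is an end of one of these links. By \eqref{link}, the left side in (a) is at most
$$
C(k+2)^C\lambda^{k(d-n+\sigma+g-q\beta)/q}\langle v\rangle_{a'},
$$
and the exponent is positive by \eqref{beta}.

For (b), compatibility provides numbers $b_Q^i$ that agree on linked terminals and satisfy $b_{Q_0}^0=0$ and $b_Q^1-b_Q^0=\omega_kM_k(Q)$. The difference $b_Q^0-b_{Q'}^0$ is either zero or the value of $\omega_kM_k$ on the partner of $Q$. Let $\zeta_Q=(1-\operatorname{dist}(\cdot,Q)/r_k)_+$ and
$$
\Phi[M]=\sum_{Q\ne Q_0}(b_Q^0-b_{Q'}^0)\zeta_Q+\sum_Q(b_Q^1-b_Q^0)\chi_Q.
$$
On a ball $B_{\hat Q}$, the function $\zeta_Q$ equals $1$ if $\hat Q\subset Q$ and $0$ otherwise. Hence $\Phi[M]=b_Q^0+(b_Q^1-b_Q^0)\chi_Q$ on $B_Q$. This gives all the assertions except the norm bound.

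Within a generation, the $\zeta_Q$ have disjoint supports, and so do the $\chi_Q$. Disjointly supported functions satisfy $[\sum f_i]^p\le2^{p-1}\sum[f_i]^p$. Since $p\le q$, the terms of generation $k$ together have seminorm at most
$$
C(k+2)^C\lambda^{k(n-\sigma+p\beta-d)/p}\|M_k\|.
$$
This exponent is positive too, so the series converges in $W^{s,p}(\R^n)$ with the stated bound.
\end{proof}

A first application gives a template across which a function can change its value cheaply only by being discontinuous. It is a variant of the Lavrentiev example in \cite{Bal}.

\begin{lemma}
\label{temp}
There is a template such that $|(v)_{P^1}-(v)_{P^0}|\le C\langle v\rangle_{a_*}$ for every bounded $v$ without essential discontinuities in $B_1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{net} with a trivial template, $\beta=0$, and any $d$ with $\max\{0,n-\sigma-g\}<d<n-\sigma$. For $M_k\equiv1$ we get $\Phi[1]=\sum_Q\chi_Q$. This function vanishes outside $Q_0$, equals $i$ on $2P_{Q_0}^i$, and satisfies $\langle\Phi[1]\rangle_{a'}=0$.

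All groups are single cubes, so $W_0(v)=W_k(v)-\sum_{j=1}^kR_j(v)$. If $v$ is bounded and has no essential discontinuity on $\K$, then $\|W_k(v)\|\to0$. Thus $|W_0(v)|\le C\langle v\rangle_{a'}$. It remains to shrink $P_{Q_0}^0$, $P_{Q_0}^1$, $\Phi[1]$ and $a'$ into $B_1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Thm3}(ii).}
By part (i) we may assume $n-\sigma<d<n-\sigma+p\gamma$. The number $\beta_*=(d-n+\sigma)/p$ satisfies $(q-p)\beta_*<g$. Since $\sigma<n$ and $d\le n$, it also satisfies $0<\beta_*\le sd/n$. Hence any $\beta$ slightly larger than $\beta_*$ satisfies \eqref{beta} and $\beta\le d/n$. We build the network with the template of Lemma \ref{temp}.

\textbf{Step 1: the coefficient.} Take a smooth $0\le\psi_0\le1$ with compact support outside $\overline\Omega$, and balls $P_*^0,P_*^1$ whose doubles lie outside $\overline\Omega$, with $\psi_0=i$ on $2P_*^i$. We include in $a'$ the links between $P_*^i$ and $P_{Q_0}^i$.

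For each $Q$ of generation $k\ge1$, we add a weak link. It is the multiple of the link between $\frac12P_Q^0$ and $\frac12P_Q^1$ whose integral against $|x-y|^{-n-\tau}$ equals $(k+1)^{-2}\lambda^{kd}\omega_k^{-q}$. The integral of the link itself is comparable to $r_k^{n-\sigma-g}$, so the multipliers are bounded by \eqref{beta}. The weak links have disjoint supports. Their sum $a''$ therefore satisfies \eqref{a}, and
$$
\langle v\rangle_{a''}^q=\sum_{k\ge1}\frac{G_k(v)^q}{(k+1)^2},\qquad G_k(v)^q=\lambda^{kd}\omega_k^{-q}\sum_Q\iint|\delta v|^qd\pi_Q.
$$
The last sum is over generation $k$, and $\pi_Q$ is a probability measure on $P_Q^1\times P_Q^0$ with density at most $C|P_Q^0|^{-2}$. By Minkowski's inequality and Lemma \ref{net}(a),
\begin{equation}
\label{GW}
\big|G_k(v)-\|W_k(v)\|\big|\le C\|O_k(v)\|\le C\vartheta^k\langle v\rangle_{a'}.
\end{equation}

Let $u$ be the minimizer with coefficient $a=Ha'+a''$, $H\ge1$, and datum $\psi=\psi_0+\Phi[1]$. Since $\langle\psi\rangle_{a'}=0$ and $G_k(\psi)=1$,
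\begin{equation}
\label{en}
[u]^p+H\langle u\rangle_{a'}^q+\langle u\rangle_{a''}^q\le C
\end{equation}
with $C$ independent of $H$. Write $W_k=W_k(u)$, $R_k=R_k(u)$ and $V_k=W_k-\Pi_kW_k$. Then
\begin{equation}
\label{mart}
W_k=W_{k-1}+V_k+R_k,
\end{equation}
and $V_k$ has mean zero on each group. By \eqref{link} for the two exterior links, $|W_0-1|\le CH^{-1/q}$. In view of Lemma \ref{net}(a), we can fix $H$ so large that
\begin{equation}
\label{mean}
\int W_k\,d\mm\ge\frac12\qquad\text{for all }k.
\end{equation}

\textbf{Step 2: $\|W_k\|$ is bounded.} By \eqref{GW} and \eqref{en}, $\|W_k\|\le C(k+1)^2$. Fix $k$, and let $M_j=0$ for $j\le k$ and $M_j=V_{k+1}+\dots+V_j$ for $j>k$. This sequence is compatible, and $[\Phi[M]]\le C\vartheta^{k/2}$. The competitor $v=u-\Phi[M]$ satisfies
$$
\langle v\rangle_{a'}=\langle u\rangle_{a'},\qquad[v]^p\le[u]^p+C\vartheta^{k/2},\qquad G_j(v)=G_j(u)\quad(j\le k).
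$$
For $j>k$, \eqref{mart} gives $W_j(v)=W_k+R_{k+1}+\dots+R_j$. Hence $G_j(v)\le\|W_k\|+C\vartheta^k$ by \eqref{GW}. On the other hand, averaging $W_j$ over the cubes of generation $k+1$ and using \eqref{mart}, we get $G_j(u)\ge\|W_{k+1}\|-C\vartheta^k$. Minimality of $u$ now implies
$$
\Big[\big(\|W_{k+1}\|-C\vartheta^k\big)_+^q-\big(\|W_k\|+C\vartheta^k\big)^q\Big]\sum_{j>k}\frac1{(j+1)^2}\le C\vartheta^{k/2}.
$$
Thus $\|W_{k+1}\|\le\|W_k\|+C\big((k+2)\vartheta^{k/2}\big)^{1/q}$, and $\sup_k\|W_k\|<\infty$.

\textbf{Step 3: many cubes contain a discontinuity.} Let $U_k$ be the union of the cubes of generation $k$ that meet $\Disc(u)$. In every other cube $Q$ of this generation, Lemma \ref{temp} gives $|\omega_kW_k(Q)|^q\le Cr_k^{\sigma+g-n}\langle u\rangle_{a_Q}^q$. Summing and using \eqref{beta}, we obtain
$$
\int_{\K\setminus U_k}|W_k|^qd\mm\le C\lambda^{kd}\omega_k^{-q}r_k^{\sigma+g-n}\langle u\rangle_{a'}^q\longrightarrow0.
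$$
By \eqref{mean}, Step 2 and H\"older's inequality, $\mm(U_k)\ge c>0$ for large $k$. The sets $U_k$ decrease, and their intersection lies in $\K\cap\overline{\Disc(u)}$. This set therefore has positive $\mm$ measure. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{Cor}.}
The inequality $d_1\le n$ means $g\theta\le\sigma$, that is, $gn\le\sigma(n+\tau)$ and $g(n-1)\le\sigma q$. This is \eqref{c1}. Likewise, $p\gamma\le\sigma$ means $(t-s)q\le\alpha$. Sufficiency now follows from Theorems \ref{Thm1} and \ref{Thm2}, and necessity from Theorem \ref{Thm3} with $d=n$. \hfill$\Box$

\medskip
The last construction uses two dense trees, carrying the values $1$ and $0$. Balls of one tree now lie inside balls of the other, and we must control every branch. For this we replace the global energy comparison by a local one.

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm4}.}
The hypothesis is equivalent to $n(2n+\alpha)<(2n+\tau)(n-\sigma)$. So we can choose $\zeta>1$ and $\eta>0$ with
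$$
\zeta(n-\sigma)>n+2\eta,\qquad\zeta(2n+\alpha)<2n+\tau.
$$
Now put $L_k=2^{-k^2}$, $\varepsilon_k=L_k^\zeta$ and $c_k=L_k^{n+\eta}$ for $k\ge k_0$. The integer $k_0$ will be large, and the constants $C$ do not depend on it.

\textbf{Step 1: the coefficient.} Divide $\Omega$ into cubes $Q$ of side $L_k$. The \emph{nodes} of generation $k$ are the balls
$$
P_Q^\pm=B_{\varepsilon_k}\big(x_Q\pm(L_k/4,0,\dots,0)\big).
$$
For $k>k_0$, the parent $P'$ of $P=P_Q^\pm$ is the node of the same sign belonging to the cube of generation $k-1$ that contains $Q$. For $k=k_0$ it is a fixed ball $P_*^\pm$ at positive distance from $\Omega$. As datum we take a smooth function $0\le\psi\le1$ with compact support, equal to $1$ on $P_*^+$ and to $0$ on $P_*^-$.

If $k_0$ is large, the balls $2P_Q^\pm$ are disjoint and lie in $Q$. Moreover $2P\cap P'=\emptyset$. Indeed, for $k>k_0$ the centre of $P'$ is a vertex of the grid of generation $k$, and $\varepsilon_{k-1}\le L_k/16$.

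Fix a smooth probability density with compact support in $B_1$, and let $\rho_P$ be its rescaling to a ball $P$. Define
$$
a(x,y)=|x-y|^{n+\tau}\sum_{k\ge k_0}c_k\sum_{P\text{ of generation }k}\big(\rho_P(x)\rho_{P'}(y)+\rho_{P'}(x)\rho_P(y)\big).
$$
The sum for $k=k_0$ is finite. For $k>k_0$, since the nodes of generation $k$ are disjoint, the $k$th term has $C^{0,\alpha}$ norm at most $Cc_kL_{k-1}^{n+\tau}\varepsilon_k^{-2n-\alpha}$. This is summable, because $\log L_{k-1}/\log L_k\to1$. Hence $a$ is bounded and satisfies \eqref{a}. The measure $\mu_2$ has mass at most $C\sum_kL_k^\eta<\infty$, so $\langle\psi\rangle_a<\infty$. Let $u$ be the corresponding minimizer.

\textbf{Step 2: each node is tied mainly to its parent.} Fix a node $P$ of generation $k$. Let $\mu'$ be $\mu_2$ without the two terms joining $P$ and $P'$. Let $0\le\varphi\le1$ be a standard cut-off function, equal to $1$ on $P$ and supported in $2P$.

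The weights joining a node of generation $j$ to its children add up to $L_j^nL_{j+1}^\eta\le c_j$. The cube of $P$ contains $2(L_k/L_j)^n$ nodes of generation $j>k$. Consequently
$$
\mu'(2P\times\R^n)\le C\sum_{j<k}c_j\Big(\frac{\varepsilon_k}{\varepsilon_j}\Big)^n+C\sum_{j>k}L_k^nL_j^\eta\le Cc_k2^{-k\eta},
$$
where we used $\zeta n>n+2\eta$. Also $[\varphi]^p\le C\varepsilon_k^{n-\sigma}\le Cc_kL_k^\eta$. Therefore
\begin{equation}
\label{leak}
[\varphi]^p+\iint|\delta\varphi|^qd\mu'\le Cc_k2^{-k\eta}.
\end{equation}

\textbf{Step 3: propagation.} Let $m_P\in[0,1]$ be the minimum point of $f_P(\xi)=\int|u-\xi|^q\rho_P\,dx$. Write $m=m_P$, $m'=m_{P'}$ and $\bar q=\max\{q,2\}$. By uniform convexity,
$$
f_{P'}(\xi)-f_{P'}(m')\ge c|\xi-m'|^{\bar q}\qquad(0\le\xi\le1).
$$
We compare $u$ with $v=\max\{u,m'\varphi\}$. This function equals $u$ on $P'$ and $\max\{u,m'\}$ on $P$, and $|\delta v|\le\max\{|\delta u|,|\delta\varphi|\}$. Minimality and \eqref{leak} give
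$$
2c_k\int\big(f_{P'}(u(x))-f_{P'}(v(x))\big)\rho_P(x)\,dx\le Cc_k2^{-k\eta}.
$$
Hence $\int(m'-u)_+^{\bar q}\rho_P\,dx\le C2^{-k\eta}$.

Suppose $m<m'$. From $f_P'(m)=0$ we get
$$
\int(u-m)_+^{q-1}\rho_P\,dx=\int(m-u)_+^{q-1}\rho_P\,dx\le\int(m'-u)_+^{q-1}\rho_P\,dx.
$$
Since $m'-m\le(m'-u)_++(u-m)_+$, H\"older's inequality bounds $m'-m$ by $C2^{-k\eta/\bar q}$. So in all cases
$$
m_P\ge m_{P'}-C2^{-k\eta/\bar q}.
$$
As $m_{P_*^+}=1$, for large $k_0$ every node of positive sign has $m_P\ge3/4$, and hence $\sup_Pu\ge3/4$. The same argument for $1-u$ gives $\inf_Pu\le1/4$ for every node of negative sign. Every ball in $\Omega$ contains nodes of both signs, which proves the theorem. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bal} A. Kh. Balci, Nonlocal and mixed models with Lavrentiev gap, preprint (2023).

\bibitem{BDS} A. Kh. Balci, L. Diening and M. Surnachev, Scalar minimizers with maximal singular sets and lack of Meyers property, arXiv:2312.15772.

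\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, Trans. Amer. Math. Soc. 361 (2009), 1963--1999.

\bibitem{BCM15} P. Baroni, M. Colombo and G. Mingione, Harnack inequalities for double phase functionals, Nonlinear Anal. 121 (2015), 206--222.

\bibitem{BS} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem{BLS} L. Brasco, E. Lindgren and A. Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case, Adv. Math. 338 (2018), 782--846.

\bibitem{BOS22} S.-S. Byun, J. Ok and K. Song, H\"older regularity for weak solutions to nonlocal double phase problems, J. Math. Pures Appl. 168 (2022), 110--142.

\bibitem{CM15} M. Colombo and G. Mingione, Bounded minimisers of double phase variational integrals, Arch. Ration. Mech. Anal. 218 (2015), 219--273.

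\bibitem{Coz} M. Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes, J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem{DJM} C. De Filippis, D. Jesus and G. Mingione, Sharp nonoccurrence of Lavrentiev phenomenon in nonlocal double phase problems, arXiv:2612.25529.

\bibitem{DMN} C. De Filippis, G. Mingione and S. Nowak, Partial regularity in nonlocal systems I, Adv. Math. 502 (2026), 111152.

\bibitem{DP19} C. De Filippis and G. Palatucci, H\"older regularity for nonlocal double phase equations, J. Differential Equations 267 (2019), 547--586.

\bibitem{DKP16} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 33 (2016), 1279--1299.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, Bull. Sci. Math. 136 (2012), 521--573.

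\bibitem{ELM} L. Esposito, F. Leonetti and G. Mingione, Sharp regularity for functionals with $(p,q)$ growth, J. Differential Equations 204 (2004), 5--55.

\bibitem{FWZ} Y. Fang, M. Weidner and C. Zhang, On Harnack inequalities for nonlocal double phase problems, arXiv:2612.33862.

\bibitem{FZ} Y. Fang and C. Zhang, On the weak Harnack inequalities for nonlocal double phase problems, arXiv preprint (2024).

\bibitem{FMM} I. Fonseca, J. Mal\'y and G. Mingione, Scalar minimizers with fractal singular sets, Arch. Ration. Mech. Anal. 172 (2004), 295--307.

\bibitem{GL} P. Garain and E. Lindgren, Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case, Math. Ann. 390 (2024); arXiv:2310.03600.

\bibitem{G03} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, 2003.

\bibitem{Zhi} V. V. Zhikov, On Lavrentiev's phenomenon, Russian J. Math. Phys. 3 (1995), 249--269.

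\end{thebibliography}

\end{document}
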